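\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[algo2e,ruled,vlined]{algorithm2e}

\DeclareMathOperator{\grad}{\sf grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{corollary}[theorem]{\sffamily Corollary}
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{definition}[theorem]{\sffamily Definition}

\title{The Order of Chain Components on a Prescribed Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conley's decomposition theorem summarizes a dynamical system by the partially ordered set of its chain components. Smale asked which finite orders arise from dynamics, and all of them do if the phase space may be chosen to fit the order. We solve the problem for the chain components of flows on a prescribed closed manifold $M$ of dimension $n\geq 3$. A finite poset $P$ occurs if and only if it is connected and some map from $M$ to its order complex is surjective on fundamental groups. The flow can then be taken real analytic. The finite orders of flows on $S^n$, and also those of dissipative polynomial differential equations in $\R^n$, are exactly the simply connected ones. We finish with orientation-preserving diffeomorphisms of $S^n$. They realize exactly the simply connected orders when $n$ is even, and exactly the connected orders with finite cyclic fundamental group when $n$ is odd.
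\end{abstract}

\section{Introduction}

Since the work of Poincar\'e and Morse, a recurring theme in dynamics has been that the shape of a space limits the motions which it can carry. The first results of this kind count equilibria. In the 1960s, Smale \cite{Smale} drew attention to the way in which recurrent sets are connected to one another. He arranged the basic sets of a hyperbolic system into a finite partial order, and he asked which diagrams can be obtained in this way. Conley \cite{Conley} later showed that no hyperbolicity is needed to define such an order. Every flow on a compact space has \emph{chain components}, and all other orbits run downhill between them. We call the resulting poset the \emph{Conley order}. It is the object which Morse graphs and lattices of attractors approximate \cite{KV}, and it also appears as the graph of a dynamical system \cite{DLY}.

When one is free to choose the manifold, Smale's question has been answered. Barinova, Gogulina and Pochinka \cite{BGP} realize every connected finite order on a surface. Iakovoglou \cite{Iak} realizes every finite order by an $\Omega$-stable surface diffeomorphism and by an Anosov flow on a $3$-manifold. In these results the manifold depends on the order. The realization of linear orders by chain components is studied in \cite{CDF}. In applications, however, the phase space comes first. This leads to the problem that we consider: given a manifold $M$, which finite posets are Conley orders of flows on $M$? Figure~\ref{fig:orders} shows that the answer depends on $M$.

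\begin{figure}[htbp]
\centering
\begin{tikzpicture}[every node/.style={circle,fill,inner sep=2pt}]
\node (a) at (0,1.6) {}; \node (b) at (1.6,1.6) {};
\node (c) at (0,0) {}; \node (d) at (1.6,0) {};
\draw (a)--(c)--(b)--(d)--(a);
\node (e) at (5,1.6) {}; \node (f) at (6.6,1.6) {};
\node (g) at (5,0) {}; \node (h) at (6.6,0) {};
\node (s) at (5.8,0.8) {};
\draw (e)--(s)--(g); \draw (f)--(s)--(h);
\end{tikzpicture}
\caption{Two orders with two repellers above two attractors. The order complex on the left is a circle. This order occurs on $S^1\times S^2$, but on no simply connected manifold. On the right, one more element turns the order complex into a cone, and the order occurs on every closed connected manifold of dimension at least three.}
\label{fig:orders}
\end{figure}

The closest results for a prescribed manifold concern graphs. The fundamental group of $M$ surjects onto that of a Reeb graph \cite{KMS}, and the possible cycle ranks of Lyapunov graphs and Reeb graphs are governed by the free quotients of $\pi_1(M)$ \cite{CdR,Michalak}. Such a graph depends on a choice of Lyapunov function, and it does not record which recurrent sets are joined by orbits. We work with the order complex $|P|$ instead, whose fundamental group can be any finitely presented group.

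Our main contribution, Theorem~\ref{thm:main}, solves the problem for every closed manifold of dimension at least three. A connected order $P$ occurs on $M$ exactly when some map $M\to|P|$ is surjective on fundamental groups. The criterion is the same for continuous and for real analytic flows, and it fails on the $2$-sphere. We also determine the finite orders of dissipative polynomial equations and of orientation-preserving diffeomorphisms of spheres. The obstruction applies in particular to Smale's $\Omega$-stable systems. The systems that we construct are not hyperbolic, and we do not classify the orders of hyperbolic ones.

\section{Preliminaries}

We use standard algebraic and differential topology, for which \cite{Hirsch,Spanier,Whitehead} are sufficient. Manifolds are connected, and posets are nonempty. A map is \emph{$\pi_1$-surjective} if its domain and target are path connected and it induces a surjection of fundamental groups.

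\subsection{Chain Components and Morse Decompositions}

Let $\varphi$ be a continuous flow on a compact metric space $(X,d)$. An \emph{$(\varepsilon,T)$-chain} from $x$ to $y$ consists of points $x=x_0,\ldots,x_k=y$, $k\geq1$, and times $t_i\geq T$ with $d(\varphi_{t_i}(x_{i-1}),x_i)<\varepsilon$. We write $x\rightsquigarrow y$ if such chains exist for all $\varepsilon,T>0$. For a homeomorphism $f$, one requires $d(f(x_{i-1}),x_i)<\varepsilon$ instead.

\begin{definition}[Conley Order]
The {\em chain components} are the classes of the set $\{x \mid x\rightsquigarrow x\}$ under the equivalence $x\rightsquigarrow y\rightsquigarrow x$. The {\em Conley order} is the set of chain components, where $S\geq S'$ if $x\rightsquigarrow y$ for $x\in S$ and $y\in S'$.
\end{definition}

The orbit of $x$ is a \emph{connecting orbit} from $S$ to $S'$ if its limit sets satisfy $\alpha(x)\subseteq S$ and $\omega(x)\subseteq S'$. A \emph{Morse decomposition} is a family of disjoint, nonempty, compact invariant sets $S_p$, indexed by a finite poset, such that every other point lies on a connecting orbit from some $S_p$ to some $S_q$ with $p>q$. We need the following classical facts.

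\begin{theorem}[{see \cite[Chapter II]{Conley} and \cite{Akin}}]
\label{thm:conley}
For a flow or a homeomorphism of a compact metric space, the following hold.
\begin{enumerate}
\item The relation $\rightsquigarrow$ is closed and transitive, and $y\rightsquigarrow x\rightsquigarrow z$ for $y\in\alpha(x)$, $z\in\omega(x)$.
\item Chain components are compact and invariant. For a flow, they are connected.
\item Each chain component lies in a single set of any Morse decomposition.
\item If there are finitely many chain components, then they form a Morse decomposition, and the Conley order is generated by the connecting orbits between them.
\item A homeomorphism and its suspension flow have isomorphic Conley orders.
\end{enumerate}
\end{theorem}

\subsection{Order Complexes}

Let $P$ be a finite poset. We regard equal elements as comparable. A \emph{down-set} is a set $D\subseteq P$ such that $q\leq p\in D$ implies $q\in D$. Examples are $P_{\leq p}=\{q\mid q\leq p\}$ and $P_{<p}=\{q\mid q<p\}$. The down-sets are the open sets of a topology on $P$. The \emph{order complex} $|P|$ has a simplex for each nonempty totally ordered subset of $P$.

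\begin{theorem}[McCord \cite{McCord}]
\label{thm:mccord}
The map $\mu:|P|\to P$ which sends the interior of each simplex to its least vertex is a weak homotopy equivalence.
\end{theorem}

In particular, every continuous map from a manifold to $P$ is homotopic to $\mu\circ g$ for some map $g$ to $|P|$. Also, $P_{\leq p}$ is simply connected, because $|P_{\leq p}|$ is a cone.

A \emph{word} is a finite nonempty sequence in $P$ whose consecutive entries are comparable. It describes a path in $|P|$, and every path between vertices is homotopic to such a path. Homotopies of paths always fix the endpoints. Two words are homotopic if and only if they are related by a sequence of the moves
\begin{equation}
\label{eq:moves}
aa\leftrightarrow a,\qquad\qquad abc\leftrightarrow ac\quad\text{for pairwise comparable }a,b,c,
\end{equation}
applied to consecutive entries \cite[Section 3.6]{Spanier}.

\section{A Topological Obstruction}
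\label{sec:obstruction}

We begin with the necessary condition. Consider a flow on a closed topological manifold $M$ with finite Conley order $Q$, and denote its chain components by $S_p$, $p\in Q$. By Theorem~\ref{thm:conley}, there is a surjection $\lambda:M\to Q$ defined by $\omega(x)\subseteq S_{\lambda(x)}$. It is constant along orbits.

\begin{proposition}
\label{prop:basin}
For each $p\in Q$, the set $W_p:=\lambda^{-1}(Q_{\leq p})$ is open and connected. In particular, $\lambda$ is continuous.
\end{proposition}
\begin{proof}
Suppose that $x\in W_p$ is a limit of points $x_k\notin W_p$. After passing to a subsequence, $\lambda(x_k)$ is a fixed element $q\not\leq p$. Choose $z\in S_q$. For all $t$ and $k$ we have $\varphi_t(x_k)\rightsquigarrow z$. Since $\rightsquigarrow$ is closed, $\varphi_t(x)\rightsquigarrow z$ for all $t$, and then $y\rightsquigarrow z$ for $y\in\omega(x)$. This gives $q\leq\lambda(x)\leq p$, a contradiction. So $W_p$ is open.

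For $x\in W_p$, the closure of the forward orbit of $x$ is a connected subset of $W_p$ which meets the connected set $S_{\lambda(x)}\subseteq W_p$. For $q<p$, a finite sequence of connecting orbits leads from $S_p$ down to $S_q$. Their closures, and the chain components between them, lie in $W_p$. Hence, $W_p$ is connected.
\end{proof}

We state the consequence for a down-set, which will be useful for noncompact phase spaces. The main case is $P=Q$, $W=M$.

\begin{theorem}
\label{thm:necessary}
Let $P\subseteq Q$ be a nonempty down-set for which $W:=\lambda^{-1}(P)$ is connected. Then $\lambda:W\to P$ is $\pi_1$-surjective, and there is a $\pi_1$-surjective map $W\to|P|$.
\end{theorem}
\begin{proof}
The open set $W$ is path connected, and therefore so is its image $P$. Choose $x_p\in S_p$ for each $p\in P$. For $q<p$, Proposition~\ref{prop:basin} provides a path $\gamma_{pq}$ in $W_p$ from $x_p$ to $x_q$. Both $\lambda\circ\gamma_{pq}$ and the image under $\mu$ of the edge $pq$ are paths from $p$ to $q$ in the simply connected space $P_{\leq p}$, so they are homotopic. By Theorem~\ref{thm:mccord}, every element of $\pi_1(P)$ is represented by the image under $\mu$ of a closed edge path. Concatenating the corresponding paths $\gamma_{pq}$ and their reverses gives a loop in $W$ which $\lambda$ sends to this element. Finally, any $g:W\to|P|$ with $\mu\circ g\simeq\lambda$ is $\pi_1$-surjective.
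\end{proof}

\section{Realizing an Order}
\label{sec:realize}

We now turn to the converse. In this section, $M$ is a closed smooth manifold of dimension $n\geq3$ and $P$ is a finite poset. All triangulations are smooth triangulations of $M$ \cite{Munkres}.

It is not hard to use a map $M\to|P|$ to cut $M$ into pieces labeled by $P$, and to let a flow run from larger labels to smaller ones. The difficulty is that the piece labeled $p$ is usually disconnected, so that it may contain many chain components. Joining two of its parts by a tube forces us to surround the tube with other labels, which creates new parts. We first solve this problem combinatorially, and then we build the flow.

\subsection{Colorings and Regions}

\begin{definition}[Coloring, Region]
A {\em coloring} $(K,c)$ consists of a triangulation $K$ and a map $c$ from its vertices to $P$, such that the endpoints of each edge have comparable colors. A {\em region} is the vertex set of a connected component of the graph spanned by the vertices of one color. Two distinct regions are {\em adjacent} if an edge joins them.
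\end{definition}

Equivalently, $c$ is a simplicial map to $|P|$. Adjacent regions have distinct, comparable colors. We say that two regions are \emph{linked} if they are equal or adjacent. Note that linked regions of the same color are equal.

A coloring $(K',c')$ is a \emph{refinement} of $(K,c)$ if $K'$ subdivides $K$, the map $c'$ extends $c$, each old region is contained in a new region, and adjacent old regions are contained in adjacent new regions. We use the same letter for an old region and for the new region containing it. Thus distinct regions may become equal. The refinement is \emph{tight} if every new region contains an old one. Both notions are preserved by composition.

\begin{proposition}
\label{prop:moves}
Let $A$ be a region of color $a$.
\begin{enumerate}
\item {\em (Leaf)} If $b\neq a$ is comparable to $a$, then in some refinement $A$ is adjacent to a region of color $b$.
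\item {\em (Tunnel)} If $B_1$ and $B_2$ are adjacent to $A$ and have comparable colors $b_1$ and $b_2$, then $B_1$ and $B_2$ are linked in some tight refinement.
\end{enumerate}
\end{proposition}
\begin{proof}
We first thicken $A$. List the elements of $P$, starting with $a$. In the barycentric subdivision $K_1$ of $K$, give the barycenter of $\sigma$ the first color in the list which occurs on a vertex of $\sigma$. Adjacent barycenters take their colors from one simplex of $K$, so this is a coloring. The midpoint of an old edge has the color of one of its endpoints, so it is a refinement. Every new vertex is joined to an old vertex of the same color, so it is tight.

The $n$-simplices of $K_1$ correspond to flags $(\sigma_0,\ldots,\sigma_n)$ in $K$. Let $\mathcal D$ be the set of those for which $\sigma_0$ is an old vertex of $A$. All their vertices have color $a$. Call a sequence of $n$-simplices a \emph{gallery} if consecutive terms share an $(n-1)$-face. Any two members of $\mathcal D$ are joined by a gallery in $\mathcal D$. Indeed, this holds for two members with the same $\sigma_0$, because vertex links are spheres. Moreover, for an old edge $vv'$ of $A$, the flags $(v,vv',\sigma_2,\ldots)$ and $(v',vv',\sigma_2,\ldots)$ share an $(n-1)$-face.

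Starring a simplex, that is, performing a stellar subdivision at it, removes only the simplices which contain it. Since $n\geq3$, starring a simplex of dimension $n$ or $n-1$ removes no edge. To obtain a leaf, star a member of $\mathcal D$ and give the new vertex the color $b$.

To obtain a tunnel, we may assume $B_1\neq B_2$. Choose old edges $v_iw_i$ with $v_i\in A$ and $w_i\in B_i$, and flags $\tau_i=(w_i,v_iw_i,\ldots)$. All vertices of $\tau_i$ other than $w_i$ have color $a$, and they span a face of a member of $\mathcal D$. So there is a gallery $\tau_1=\theta_0,\theta_1,\ldots,\theta_m=\tau_2$ of distinct simplices whose intermediate terms lie in $\mathcal D$. The face $F_j=\theta_{j-1}\cap\theta_j$ lies in no other $n$-simplex of $K_1$. Star $F_1,\ldots,F_m$ in this order, and give the new vertices $z_1,\ldots,z_m$ the color $b_1$.

When $F_1$ is starred, the $n$-simplices containing it are $\theta_0$ and $\theta_1$. When $F_j$ is starred for $j\geq2$, they are the join $z_{j-1}*F_j$ and $\theta_j$. Thus all neighbors of $z_j$ have colors in the totally ordered set $\{a,b_1,b_2\}$, and we have a coloring. Furthermore, $w_1,z_1,\ldots,z_m,w_2$ is an edge path. Hence, all $z_j$ belong to $B_1$, and $B_1$ is linked to $B_2$.
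\end{proof}

\subsection{Merging Regions}

A \emph{walk} is a finite sequence of regions in which consecutive terms are linked. Its colors form a word. After a refinement, a walk is still a walk with the same word.

\begin{definition}[Generating Coloring, Reduced Coloring]
A coloring with a distinguished region $A_*$ is {\em generating} if $|P|$ is connected and every loop in $|P|$ at the color of $A_*$ is homotopic to the word of a walk from $A_*$ to $A_*$. A coloring is {\em reduced} if it has exactly one region of each color in $P$, and any two regions with comparable colors are linked.
\end{definition}

A simplicial approximation of a $\pi_1$-surjective map $M\to|P|$ is generating, because closed edge paths in $K$ give closed walks. Refinements of generating colorings are generating.

Our aim is to pass from a generating coloring to a reduced one. This is a simplicial counterpart of Walsh's theorem that $\pi_1$-surjective maps on manifolds of dimension at least three can be deformed to have connected fibers \cite{Walsh}. The proof follows the pattern of coset enumeration \cite{TC} and of Stallings folding \cite{Stallings}. Leaves introduce new cosets, and tunnels identify them.

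\begin{proposition}[Merge]
\label{prop:merge}
In a generating coloring, any two regions of the same color become equal in some refinement.
\end{proposition}
\begin{proof}
We make three observations about walks which start at $A_*$.

(i) Every word starting with the color of $A_*$ is the word of such a walk in some refinement. Indeed, we stay in the current region when a letter is repeated, and we add a leaf otherwise.

(ii) Two such walks with the same word coincide in some refinement. At the first place where they differ, we find two regions of the same color which are adjacent to the common preceding region. A tunnel makes them equal, and we continue along the word.

(iii) If a move from (\ref{eq:moves}) shortens the word of a walk, then in some refinement the shorter word belongs to a walk with the same endpoints. For the move $aa\to a$, the two regions are already equal. For the move $abc\to ac$, let $A,B,C$ be the corresponding regions. If $B$ equals $A$ or $C$, then $A$ and $C$ are linked. Otherwise, a tunnel through $B$ links them. In both cases we may omit $B$.

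Now consider two walks from $A_*$ with homotopic words. Choose a finite sequence of moves between the words, and use (i) to realize all intermediate words by walks. For each move, apply (iii) to the longer walk, and use (ii) to identify the result with the shorter walk. After these finitely many refinements, all of the walks end in the same region.

Finally, let $B$ and $B'$ have the same color. Since $M$ is connected, there are walks $\gamma$ and $\gamma'$ from $A_*$ to $B$ and $B'$. The word of $\gamma$ followed by the reversed word of $\gamma'$ is a loop in $|P|$. It is homotopic to the word of a closed walk $\delta$ at $A_*$. Then $\gamma$ and $\delta\gamma'$ have homotopic words, so their ends $B$ and $B'$ become equal in some refinement.
\end{proof}

Merging two regions may create many others, so we cannot simply repeat it until one region of each color is left. Algorithm~\ref{alg:reduce} uses it only to assemble one copy of $P$. All remaining regions are then absorbed by tight refinements.

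\begin{algorithm2e}[htbp]
\KwIn{A generating coloring, which is refined in place.}
\KwOut{A reduced coloring.}
\ForEach{$p\in P$}{add leaves along a word from the color of $A_*$ to $p$, and call the last region $A_p$}
\ForEach{pair $p>q$}{add a leaf $B$ of color $q$ to $A_p$, and merge $B$ with $A_q$}
\While{some region $B\notin\{A_r\mid r\in P\}$ is adjacent to some $A_p$}{build a tunnel through $A_p$ from $B$ to $A_q$, where $q$ is the color of $B$}
\caption{Reducing a coloring}
\label{alg:reduce}
\end{algorithm2e}

\begin{theorem}
\label{thm:reduced}
Algorithm~\ref{alg:reduce} terminates with a reduced coloring. In particular, if there is a $\pi_1$-surjective map $M\to|P|$, then $M$ has a reduced coloring.
\end{theorem}
\begin{proof}
The first loop is possible because $|P|$ is connected, and the second by Proposition~\ref{prop:merge}. From then on, $A_p$ and $A_q$ are adjacent whenever $p>q$. In the last loop, $q$ is comparable to $p$ and different from it, so both $B$ and $A_q$ are adjacent to $A_p$. The tunnel is tight and makes $B$ equal to $A_q$, so the number of regions decreases. When the loop stops, no edge leaves $\bigcup_pA_p$. As $M$ is connected, there are no other regions.
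\end{proof}

\subsection{From Colorings to Flows}

Fix a reduced coloring $(K,c)$, and let $t_v:M\to[0,1]$ be the barycentric coordinate of the vertex $v$. For $D\subseteq P$, put $\rho_D:=\sum_{c(v)\in D}t_v$. We write $\rho_{\leq p}$, $\rho_{<p}$ and $\rho_{>p}$ when $D$ is given by the indicated inequality. Define
\[
U_p:=\{\rho_{\leq p}>\tfrac23\}\cap\{\rho_{<p}<\tfrac13\},\qquad
\Omega:=\bigcup_{D\text{ a down-set}}\{\tfrac13\leq\rho_D\leq\tfrac23\}.
\]
Recurrence will take place in the open sets $U_p$, and orbits will only pass through the compact set $\Omega$.

\begin{proposition}
\label{prop:pieces}
The sets $U_p$ are nonempty and connected, and $M$ is the disjoint union of $\Omega$ and the $U_p$. For a down-set $D$, we have $\rho_D>\frac23$ on $U_p$ if $p\in D$, and $\rho_D<\frac13$ on $U_p$ if $p\notin D$.
\end{proposition}
\begin{proof}
Let $p_1<\cdots<p_k$ be the colors of the smallest simplex containing $x$. If $x\in U_p$, then $p$ is one of them. If $p\in D$, then $\rho_D(x)\geq\rho_{\leq p}(x)$. If $p\notin D$, then every $p_i\in D$ is less than $p$, so $\rho_D(x)\leq\rho_{<p}(x)$. This proves the inequalities. They imply disjointness, since some down-set separates any two elements of $P$. If $x\notin\Omega$, then $x\in U_{p_i}$ for the first $i$ with $\rho_{\leq p_i}(x)>\frac23$.

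For $x\in U_p$, set the coordinates of all vertices of color other than $p$ to zero, and normalize the rest. The segment from $x$ to the resulting point stays in $U_p$. It ends in the subcomplex spanned by the vertices of color $p$. This subcomplex lies in $U_p$, and it is nonempty and connected because the coloring is reduced.
\end{proof}

The functions $\rho_D$ are only piecewise smooth. For a closed $n$-simplex $\tau$ and $x\in\tau$, we write $d^\tau_x\rho_D:T_xM\to\R$ for the differential of $\rho_D|_\tau$.

\begin{definition}[Adapted Vector Field]
A smooth vector field $Y$ is {\em adapted} if
\begin{equation}
\label{eq:adapted}
\bigl|\,d^\tau_x\rho_D(Y(x))-\rho_D(x)(1-\rho_D(x))\,\bigr|<\tfrac1{50}
\end{equation}
for every down-set $D$, every $n$-simplex $\tau$, and every $x\in\tau\cap\Omega$.
\end{definition}

This condition is $C^0$-open, and it involves only the values of $Y$ on $\Omega$.

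\begin{proposition}
\label{prop:crossing}
Let $Y$ be adapted, and put $h_D:=\min(\frac23,\max(\frac13,\rho_D))$.
\begin{enumerate}
\item For each down-set $D$, the function $h_D$ is nondecreasing along solutions.
\item Each solution lies in $\Omega$ only for a bounded set of times.
\item For $p>q$, some orbit segment in $U_p\cup\Omega\cup U_q$ starts in $U_p$ and ends in $U_q$. It can be taken in any neighborhood of $\Omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x(t)$ be a solution and $r_D(t):=\rho_D(x(t))$. Every limit of difference quotients of $r_D$ at $t$ equals $d^\tau_{x(t)}\rho_D(Y)$ for some $\tau\ni x(t)$. Hence, when $x(t)\in\Omega$, all Dini derivatives of $r_D$ are within $\frac1{50}$ of $r_D(1-r_D)$. When $r_D\in[\frac13,\frac23]$, they exceed $\frac29-\frac1{50}>\frac15$. So $r_D$ crosses this interval at most once, upward and in finite time. The first two claims follow.

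For the third, let $x(0)$ be the midpoint of an edge with colors $p$ and $q$. Then $r_{\leq q}(0)=\frac12$ and $r_{<q}(0)=0$. The function $r_{\leq q}$ reaches $\frac23$ at a time $t_+<1$, and $x([0,t_+])\subseteq\Omega$. On this interval the Dini derivatives of $r_{<q}$ are at most $r_{<q}+\frac1{50}$. Gronwall's inequality gives $r_{<q}(t_+)\leq(e-1)/50<\frac13$. So the solution is in $U_q$ just after $t_+$. In backward time, the same argument applies to $1-r_{<p}$ and $1-r_{\leq p}$, which start at $\frac12$ and $0$. It shows that the solution came into $\Omega$ from $U_p$.
\end{proof}

To find an adapted field, we smooth a replicator equation \cite{HS}. The usual construction of an escape function \cite[Section 6.4]{DH} then turns it into a gradient.

\begin{proposition}
\label{prop:gradient}
There are a Morse function $u$ and a Riemannian metric on $M$ for which $-\grad u$ is adapted.
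\end{proposition}
\begin{proof}
Let $\sigma$ be the smallest simplex containing $x$, and consider the velocities
\[
\dot t_v=t_v\,\bigl(\rho_{>c(v)}-\rho_{<c(v)}\bigr),\qquad v\in\sigma .
\]
Sum them over the vertices whose colors lie in a down-set $D$. The terms $\pm t_vt_w$ with $c(w)\in D$ cancel in pairs. If $w\in\sigma$ and $c(w)\notin D$, then $c(w)>c(v)$. So the sum is $\rho_D(1-\rho_D)$. For $D=P$ it is zero, and therefore the velocities define a vector $\xi\in T_x\sigma$. Every $n$-simplex $\tau\ni x$ contains $\sigma$, so $d^\tau_x\rho_D(\xi)=\rho_D(x)(1-\rho_D(x))$. Any smooth extension of $\xi$ thus satisfies (\ref{eq:adapted}) near $x$. The condition is convex in $Y$, so a partition of unity yields an adapted field $Y$.

Let $x\in\Omega$. By Proposition~\ref{prop:crossing}, its orbit is neither stationary nor periodic, and it leaves $\Omega$ in both directions. Choose a flow box $B\times[a,b]$ around $x$, with $Y=\partial_t$, whose two ends miss $\Omega$. On it, put $u_x(y,t)=-\eta(y)\chi(t)$. Here $\eta\geq0$ is a bump function in the interior of $B$ which is positive at the $B$-coordinate of $x$. The function $\chi$ has compact support in $(a,b)$, and $\chi'=1$ on every level which meets $\Omega$. Extend $u_x$ by zero. Then $Yu_x\leq0$ on $\Omega$, with strict inequality at $x$.

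A finite sum $u$ of such functions has $Yu<0$ on $\Omega$, and a small perturbation makes it Morse. Choose a metric in which, near $\Omega$, the field $Y$ is orthogonal to $\ker du$ and $|Y|^2=-Yu$. Then $-\grad u=Y$ on $\Omega$.
\end{proof}

Let $Y=-\grad u$ be any adapted gradient of a Morse function. It has no zeros in $\Omega$. For each pair $p>q$, fix a segment as in Proposition~\ref{prop:crossing}. Let $E$ be the finite set consisting of the zeros of $Y$ and the endpoints of these segments. The last step is to stop the flow on connected sets through $E$.

\begin{proposition}
\label{prop:stop}
For each $p$, let $Z_p\subseteq U_p$ be a nonempty, compact, connected set containing $E\cap U_p$. Let $\beta$ be a smooth function with zero set $Z=\bigcup_pZ_p$. Then the Conley order of $\beta^2Y$ is isomorphic to $P$.
\end{proposition}
\begin{proof}
The equilibria of $\beta^2Y$ form the set $Z$. Each of its other orbits is a maximal open piece of a $Y$-orbit in $M\setminus Z$. Since $Y$-orbits converge to critical points, every orbit of $\beta^2Y$ converges to a point of $Z$ in each time direction. If it runs from $Z_p$ to $Z_q$, then $h_D=\frac23$ along it for $D=P_{\leq p}$. So $q\leq p$ by Proposition~\ref{prop:pieces}.

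Let $S_p$ be the union of the orbits with both limits in $Z_p$. By monotonicity, these are exactly the orbits along which every $h_D$ is constantly equal to its value on $U_p$. Hence, $S_p$ is compact, and the sets $S_p$ form a Morse decomposition. Any two points of the connected set of equilibria $Z_p$ are related by $\rightsquigarrow$. By Theorem~\ref{thm:conley}(1), all of $S_p$ lies in one chain component. By Theorem~\ref{thm:conley}(3), the $S_p$ are precisely the chain components.

For $p>q$, the chosen segment starts in $Z_p$, ends in $Z_q$, and meets no other $Z_r$. The part between its last point in $Z_p$ and its next point in $Z_q$ is a connecting orbit from $S_p$ to $S_q$. Theorem~\ref{thm:conley}(4) now identifies the order with $P$.
\end{proof}

We can now prove the main theorem. Recall that $M$ has a compatible real analytic structure, and that it then embeds analytically in a Euclidean space \cite{Morrey}. By polynomial approximation, analytic functions on $M$ are $C^2$-dense and analytic metrics are $C^0$-dense.

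\begin{theorem}
\label{thm:main}
Let $M$ be a closed connected smooth manifold of dimension at least three, and let $P$ be a finite poset. The following are equivalent.
\begin{enumerate}
\item $P$ is the Conley order of a continuous flow on $M$.
\item $P$ is the Conley order of a real analytic vector field on $M$.
\item There is a $\pi_1$-surjective map $M\to|P|$.
\end{enumerate}
\end{theorem}
\begin{proof}
The second statement implies the first, and the first implies the third by Theorem~\ref{thm:necessary}. Assume the third. Theorem~\ref{thm:reduced} and Proposition~\ref{prop:gradient} give a reduced coloring and an adapted field $Y=-\grad u$. Being Morse and being adapted are open conditions, so we may take $u$ and the metric analytic. Choose $E$ for this field.

Compactly supported diffeomorphisms of the connected manifold $U_p$ act transitively on tuples of distinct points. So $U_p$ contains a smooth closed ball whose boundary sphere contains $E\cap U_p$. Let $\beta_0$ be a smooth function which vanishes exactly on these spheres and has $0$ as a regular value. Fix analytic functions $\ell_e$, $e\in E$, such that $\ell_e(e)=1$ and $\ell_e$ vanishes on the rest of $E$. For an analytic $\beta_1$ which is $C^1$-close to $\beta_0$, put
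\begin{equation}
\label{eq:beta}
\beta:=\beta_1-\sum_{e\in E}\beta_1(e)\,\ell_e .
\end{equation}
This function vanishes on $E$ and is also $C^1$-close to $\beta_0$. By the stability of regular level sets, its zero set consists of one sphere $Z_p$ in each $U_p$. Proposition~\ref{prop:stop} applies to the analytic field $\beta^2Y$.
\end{proof}

\begin{corollary}
Let $M$ and $M'$ be closed smooth manifolds of dimension at least three.
\begin{enumerate}
\item If $M$ is simply connected, then a finite poset $P$ is the Conley order of a flow on $M$ if and only if $|P|$ is simply connected.
\item Every finite Conley order of a flow on $M'$ also occurs on $M$ if and only if there is a $\pi_1$-surjective map $M\to M'$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, use a constant map. In the second, one direction follows by composing maps. For the other, let $P$ be the face poset of a triangulation of $M'$. Then $|P|\cong M'$, so $P$ occurs on $M'$, and Theorem~\ref{thm:main} for $M$ gives the map.
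\end{proof}

A surjection of groups is not enough in Theorem~\ref{thm:main}. If $P$ is the face poset of a triangulation of $\R P^2$, then $|P|$ and $\R P^3$ have the same fundamental group. But a $\pi_1$-surjective map $\R P^3\to\R P^2$ would pull back a mod $2$ cohomology class with zero cube to one with nonzero cube. So $P$ does not occur on $\R P^3$.

The bound on the dimension is also needed. Let $P$ be the face poset of the complete graph $K_5$ with a greatest element added, so that $|P|$ is a cone. Suppose that a flow on $S^2$ has Conley order $P$. By Theorem~\ref{thm:conley}(4), connecting orbits run from the component of each edge to the components of its two vertices. The component of an edge, together with long backward halves of these two orbits, is a continuum. It joins small connected neighborhoods of the two vertex components and misses those of the other three. These ten continua are disjoint. Approximating them by polygonal arcs exhibits $K_5$ as a minor of a planar graph, which is impossible.

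\section{Polynomial Equations and Diffeomorphisms}

So far, the phase space was closed and time was continuous. We now drop each of these assumptions in turn.

\subsection{Dissipative Polynomial Equations}

A smooth vector field on $\R^n$ is \emph{dissipative} if it has a compact invariant set which attracts all bounded sets. After multiplying the field by a positive function which makes it bounded, its flow extends to $S^n=\R^n\cup\{\infty\}$. The point $\infty$ is then a repeller, and hence a maximal chain component. By the Conley order of the field, we mean the order of the remaining components.

\begin{theorem}
Let $n\geq3$. If a finite poset $P$ is the Conley order of a dissipative vector field on $\R^n$, then $|P|$ is simply connected. Conversely, every finite poset with simply connected order complex is the Conley order of a dissipative polynomial vector field on $\R^n$.
\end{theorem}
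\begin{proof}
The first claim is Theorem~\ref{thm:necessary} with $W=\R^n$.

For the converse, take a reduced coloring of $S^n$, and take $u$ and a metric from Proposition~\ref{prop:gradient}. A maximum point of $u$ lies in some $U_{p_0}$. By the Morse lemma and the disk theorem \cite[Chapter 8]{Hirsch}, we can identify its complement with $\R^n$ so that $\{|x|\geq1\}\subseteq U_{p_0}$ and $u$ has positive radial derivative on $\{|x|\geq1\}$. Then $\Omega$ lies in the open unit ball $B$, and each $U_p\cap B$ is connected.

We approximate a smooth function $w$ on $\R^n$ as follows. Choose a polynomial which is $C^2$-close to $w$ on $\{|x|\leq3\}$, and add $(|x|^2/4)^k$ for large $k$. The added term tends to zero in $C^2(\overline B)$. It is nonnegative and has nonnegative radial derivative. On $\{|x|\geq3\}$, it and its radial derivative dominate those of all polynomials of bounded degree and bounded coefficients. Hence, if $w$ or its radial derivative is positive on $\{|x|\geq1\}$, the same holds for the approximation.

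In this way we replace $u$ by a proper polynomial Morse function, bounded below, whose critical points lie in $B$. On $\overline B$, we approximate the inverse of the metric by $G=HH^{T}+\delta I$, where $H$ is a polynomial matrix and $\delta>0$. Then $Y=-G\nabla u$ is an adapted polynomial gradient field. Choose $E$, and then the spheres from the proof of Theorem~\ref{thm:main}, inside $B$. Take $\beta_0$ positive outside $B$, and take the $\ell_e$ polynomial. Our approximation, followed by the correction (\ref{eq:beta}), gives a polynomial $\beta$ which is positive outside $B$. Its zero set contains $E$ and consists of one sphere in each $U_p\cap B$.

The field $\beta^2Y$ is polynomial. It is dissipative because the proper function $u$ strictly decreases outside $B$. Its bounded orbits form a compact set, and all other orbits run from $\infty$ to $Z$. The proof of Proposition~\ref{prop:stop} applies to the bounded orbits, with $\{\infty\}$ as one additional set of the Morse decomposition. So the Conley order is $P$.
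\end{proof}

\subsection{Diffeomorphisms}

In discrete time, a chain component may be disconnected. This weakens the obstruction, but only slightly.

\begin{proposition}
\label{prop:cyclic}
Let $f$ be a homeomorphism of a closed simply connected manifold $M$ with finite Conley order $P$. Then $|P|$ is connected and $\pi_1(|P|)$ is finite cyclic. If $f$ has a fixed point, this group is trivial.
\end{proposition}
\begin{proof}
The mapping torus $M_f$ has fundamental group $\Z$. By Theorems~\ref{thm:conley}(5) and~\ref{thm:necessary}, the suspension flow gives a $\pi_1$-surjective map $\lambda:M_f\to P$. For a minimal $p$, the set $\lambda^{-1}(p)$ is open and invariant. It contains a compact invariant set, and hence a recurrent point $x\in M$ of $f$. Take a ball around $x$ in $M\cap\lambda^{-1}(p)$, and $k\geq1$ such that $f^k(x)$ lies in this ball. The orbit segment from $x$ to $f^k(x)$, closed up inside the ball, represents $k\in\Z$. Since $\lambda$ is constant on this loop, $\pi_1(|P|)$ is a quotient of $\Z/k$. A fixed point gives a closed orbit which represents $1$, and $\lambda$ is constant on it as well.
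\end{proof}

To realize cyclic groups, we will use flows on quotients of $M$. Let $L_N$ be the infinite lens space $K(\Z/N,1)$, with one cell in each dimension, and let $L_N^{(k)}$ be its $k$-skeleton. The example of $\R P^3$ shows that $N$ may have to exceed the order of $\pi_1(|P|)$. Related questions on equivariant maps between lens spaces and spheres are studied in \cite{Meyer}.

\begin{proposition}
\label{prop:lens}
Let $|P|$ be connected with $\pi_1(|P|)\cong\Z/m$, $m\geq1$. For every $k\geq2$, there are $N\geq1$ and a $\pi_1$-surjective map $L_N^{(k)}\to|P|$.
\end{proposition}
\begin{proof}
For $k=2$, take $N=m$ and send the $1$-cell to a generator. Suppose that $g:L_N^{(k)}\to|P|$ has been found. It makes $\Lambda=\pi_k(|P|)$ a $\Z/N$-module, and it has an obstruction class $o\in H^{k+1}(\Z/N;\Lambda)$. This class is natural under cellular maps. If it vanishes, then the restriction of $g$ to the $(k-1)$-skeleton extends over the $(k+1)$-skeleton \cite[Chapter VI]{Whitehead}. Let $j:L_{N^2}\to L_N$ be a cellular map which induces reduction modulo $N$. It suffices to show that $j^*o=0$. Indeed, the resulting map on $L_{N^2}^{(k+1)}$ agrees with $g\circ j$ on the $1$-skeleton, so it is $\pi_1$-surjective.

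We use the standard periodic resolutions. Let $s$ be the generator of $\Z/N$, and put $\nu=1+s+\cdots+s^{N-1}$. Both cochain complexes consist of $\Lambda$ in every degree. The coboundary into an odd degree is $s-1$ in both. The coboundary into a positive even degree is $\nu$ for $\Z/N$, and $N\nu$ for $\Z/N^2$. Comparing the resolutions shows that $j^*$ is induced by multiplication by $N^i$ in degrees $2i$ and $2i+1$.

Let $a\in\Lambda$ represent $o$. Since $No=0$, the element $Na$ is a coboundary for $\Z/N$. If $k+1=2i+1$, then $i\geq1$ and $Na=(s-1)b$, so $N^ia=(s-1)N^{i-1}b$. If $k+1=2i$, then $i\geq2$ and $Na=\nu b$, so $N^ia=(N\nu)N^{i-2}b$. In both cases, $j^*o=0$.
\end{proof}

\begin{theorem}
Let $n\geq3$, and let $P$ be a finite poset. Then $P$ is the Conley order of an orientation-preserving diffeomorphism of $S^n$ if and only if $|P|$ is connected and $\pi_1(|P|)$ is trivial for even $n$, or finite cyclic for odd $n$. The same holds for orientation-preserving homeomorphisms.
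\end{theorem}
\begin{proof}
An orientation-preserving homeomorphism of an even-dimensional sphere has a fixed point. So necessity follows from Proposition~\ref{prop:cyclic}.

For sufficiency, we first find a rotation $R$ which generates a finite group $C$ acting freely on $S^n$, and a $\pi_1$-surjective map $S^n/C\to|P|$. If $n$ is even, take the identity and a constant map. If $n$ is odd, then $L_N^{(n)}$ is the quotient of $S^n$ by multiplication by $e^{2\pi i/N}$, and we use Proposition~\ref{prop:lens}.

The proof of Theorem~\ref{thm:main} gives a flow on $S^n/C$ with chain components $S_p$ and spheres of equilibria $Z_p$. Lift it to a flow $\widetilde\varphi$ on $S^n$, and put $f=R\circ\widetilde\varphi_1$. Since $f$ covers the time-one map, the preimages $\widetilde S_p$ form a Morse decomposition for $f$. For $p\neq q$, there is a connecting orbit from $\widetilde S_p$ to $\widetilde S_q$ exactly when $p>q$.

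On the preimage $\widetilde Z_p$ we have $f=R$. A power of $f$ is the identity there, so any two points in one connected component of $\widetilde Z_p$ are related by $\rightsquigarrow$. Since $Z_p$ is connected, $R$ permutes these components transitively. Hence, $\widetilde Z_p$ lies in a single chain component. Every point of $\widetilde S_p$ has both limit sets in $\widetilde Z_p$, so it lies in that chain component too. By Theorem~\ref{thm:conley}(3) and (4), the Conley order of $f$ is $P$.
\end{proof}

For example, the face poset of a triangulated projective plane is the Conley order of diffeomorphisms of $S^3$ and $S^5$. It is not the order of a flow on either sphere, nor of an orientation-preserving homeomorphism of $S^4$.

\section{Conclusion}

We have determined the finite Conley orders of flows on every closed smooth manifold of dimension at least three. The only obstruction comes from the connectedness of basins of attraction, and requiring analytic or polynomial equations adds no other. Our construction places a sphere of equilibria in each chain component, so it says nothing about hyperbolic realizations. That problem is of a different nature. Already for the one-element order, it includes the question of which manifolds carry transitive Anosov flows. In discrete time, we treated orientation-preserving maps of spheres. Which orders occur in a given isotopy class on a general manifold? In particular, does every closed simply connected manifold with zero Euler characteristic realize all connected orders with finite cyclic fundamental group?

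\end{document}
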